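# A short proof that theories of semirings with fixed points are undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das, De and Kuznetsov proved that every recursively enumerable theory that contains the identity-free semiring axioms and fixed-point unfolding, and is sound for languages, is $\Sigma^0_1$-complete. We give a short, self-contained proof of this theorem. For a Turing machine and an input we write down an explicit equation that is provable if the machine accepts and false if it rejects. Both facts follow by unfolding two fixed points and comparing summands. The proof works over any alphabet with at least two letters.

## 1. Introduction

### The theorem

Fix a finite alphabet $A$ containing two distinct letters $a,b$. *Expressions* are given by

$$e,f ::= 0 \mid c \mid x \mid e+f \mid ef \mid \mu x\,e,$$

where $c\in A$ and $x$ is a variable. The equational theory $\mathsf S$, called $\mu\mathsf S_{\not 1}$ in [1], has the following axioms:

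- addition is associative and commutative, with unit $0$;
- multiplication is associative and distributes over addition on both sides, and $e0=0e=0$;
- *unfolding:* $\mu x\,e(x)=e(\mu x\,e(x))$.

It has no multiplicative identity, idempotency or induction, and no rule for rewriting under $\mu$.

A closed expression $e$ denotes a language $\mathcal L(e)\subseteq A^*$. Here $0$ denotes $\varnothing$, a letter denotes its singleton, sum is union, product is concatenation, and $\mu$ is least fixed point. A closed equation is *true* if its two sides denote the same language, and *false* otherwise. Every closed equation provable in $\mathsf S$ is true.

**Theorem** (Das, De and Kuznetsov [1]). *Let $U$ be a recursively enumerable (r.e.) set of formulas that contains every closed equation provable in $\mathsf S$ and no false closed equation. Then $U$ is $\Sigma^0_1$-complete under many-one reductions.*

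The other formulas of $U$ may belong to a richer language. The statement therefore covers every r.e. extension of $\mathsf S$ that is sound for $\mathcal L$, which is the strongest form of the result in [1, §5.4]. As observed there, it applies to the equational theories of Conway $\mu$-semirings, Park $\mu$-semirings and Chomsky algebras [2, 3]. The proof in [1] takes $A$ large enough to write machine configurations. Two letters suffice here, and one letter does not (Section 6).

### Previous work

To my knowledge, the only previous proof is that of [1]. It uses effective inseparability. This method was applied earlier to action logic by Kuznetsov [4], and to Kleene algebra with commutativity conditions by Kuznetsov [5] and by Azevedo de Amorim, Zhang and Gaboardi [6]. It was recently formalised in [7].

### What is new

The contribution is a simpler proof. It assumes only the usual facts about programming Turing machines, and it quotes no theorem about grammars or inseparable sets. The table compares it with the proof in [1], using the section numbers of the arXiv version.

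| In [1] | Here |
|---|---|
| Productive expressions, a translation into idempotent expressions, and a second pass through the argument (§5) | A one-line identity (Lemma 1) |
| Solving grammars by Bekić's lemma, formalising membership, and deriving regular totality (§§2.2, 4) | Comparing the summands of two explicit expressions (Lemma 2) |
| Grammars for invalid computations and Greibach normal form, both quoted, then adapted to looping machines (§3.3) | Five rule schemes (Lemma 3) |
| Effective inseparability of halting and looping and a corollary of Myhill's theorem, both quoted, and a transfer lemma (§§3.2, 3.3) | A direct diagonal argument (Section 5) |

Several ideas are borrowed.

- Separating provable equations from false ones is the strategy of [1, 4, 5, 6].
- Using a fixed point to compensate for missing idempotency comes from [1], although our identity is different.
- Normal systems, and the word equation (1) below, are due to Post [8, 9].
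- The expression $P$ in Section 3 and the rules in Section 4 are adapted from textbook reductions involving Post's correspondence problem [10, Chapter 8].
- Section 5 is a Rosser-style comparison of witnesses, as used by Shepherdson [11].

## 2. From summands to equations

For closed expressions $e,f$, write

$$e\preceq f \quad\text{if}\quad \mathsf S\vdash e+g=f \ \text{ for some closed } g.$$

This relation is reflexive and transitive. By the semiring axioms, $e\preceq f$ implies

$$e+h\preceq f+h,\qquad he\preceq hf,\qquad eh\preceq fh.$$

So we can calculate with $\preceq$ as with an ordinary inequality, without idempotency. To pass from $\preceq$ to an equation that does not mention $g$, put

$$\omega=\mu x\,(a+x).$$

**Lemma 1.** *The equation $ae+\omega f=\omega f$ is provable in $\mathsf S$ if $e\preceq f$. It is false if $\mathcal L(e)\not\subseteq\mathcal L(f)$.*

*Proof.* Unfolding gives $a+\omega=\omega$. So from $f=e+g$ we derive

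$$ae+\omega f=(a+\omega)e+\omega g=\omega e+\omega g=\omega f.$$

Since $\mathcal L(\omega)=\{a\}$, the equation is true exactly when $a\mathcal L(e)\subseteq a\mathcal L(f)$, that is, when $\mathcal L(e)\subseteq\mathcal L(f)$. ∎

## 3. Two expressions for a normal system

A *normal system* over a finite set $\Delta$ of symbols is a nonempty list of rules $u_i\to v_i$ ($1\le i\le m$), where $u_i,v_i\in\Delta^+$. A step by rule $i$ deletes the prefix $u_i$ of a word and appends $v_i$:

$$u_i\,y\ \Rightarrow\ y\,v_i .$$

Thus, if $w\Rightarrow w'$ by rule $i$, then

$$w\,v_i=u_i\,w'. \tag{1}$$

A word is *derivable* from $w$ if it can be reached in zero or more steps. We assume that $|u_i|\le|v_i|$ for all $i$. Call a word over $\Delta$ *long* if it is at least as long as every $u_i$. Every word derivable from a long word is long.

Fix a symbol $r\in\Delta$, and take new symbols $t_0,\dots,t_m\notin\Delta$. Identify the symbols of $\Delta$ and the $t_i$ with distinct words over $\{a,b\}$, all of the same length. Distinct strings of symbols are then distinct words over $A$. A nonempty word is read as an expression, namely the product of its letters.

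For a closed expression $e$ and a word $u\in\Delta^+$, put

$$T(e)=\mu x\Big(e+\sum_{c\in\Delta}cx\Big),\qquad N(u,e)=\sum_{z\in\Delta^{|u|},\ z\ne u}z\,T(e).$$

Then $\mathcal L(T(e))=\Delta^*\mathcal L(e)$. The expression $N(u,e)$ describes a mismatch with the prefix $u$, in the following two senses.

**(N1)** No word of $\mathcal L(N(u,e))$ begins with $u$.

**(N2)** If $w\in\Delta^+$, $|w|\ge|u|$, and $w$ does not begin with $u$, then $we\preceq N(u,e)$.

Property (N1) is immediate. For (N2), unfolding gives $e\preceq T(e)$ and $cT(e)\preceq T(e)$ for all $c\in\Delta$. Write $w=zy$ with $|z|=|u|$. Absorbing the symbols of $y$ from right to left gives $we\preceq wT(e)\preceq zT(e)\preceq N(u,e)$.

Our two expressions are

$$P=\mu x\Big(t_0+\sum_{i=1}^m v_i\,x\,t_i\Big),\qquad
Q=\mu x\Big(N(r,t_0)+\sum_{i=1}^m\big(u_i\,x+N(u_i,P)\big)\,t_i\Big).$$

**Lemma 2.** *Let $w$ be a long word.*

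*(a) If the derivations from $w$ have bounded length, and no word derivable from $w$ begins with $r$, then $wP\preceq Q$.*

*(b) If $\mathcal L(wP)\subseteq\mathcal L(Q)$, then no word derivable from $w$ begins with $r$.*

*Proof.* Unfolding $P$ and $Q$ once, we obtain in $\mathsf S$

$$
\begin{aligned}
wP&=wt_0+\sum_{i=1}^m (wv_iP)\,t_i,\\
Q&=N(r,t_0)+\sum_{i=1}^m\big(u_iQ+N(u_i,P)\big)\,t_i .
\end{aligned}
\tag{2}
$$

(a) We use induction on the greatest length of a derivation from $w$, and compare corresponding summands in (2). Since $w$ does not begin with $r$, (N2) gives $wt_0\preceq N(r,t_0)$. For each $i\ge1$ there are two cases.

- If $w$ does not begin with $u_i$, then neither does $wv_i$, because $w$ is long. By (N2), $wv_iP\preceq N(u_i,P)$.
- If $w$ begins with $u_i$, let $w\Rightarrow w'$ by rule $i$. The induction hypothesis gives $w'P\preceq Q$. By (1), $wv_iP=u_iw'P\preceq u_iQ$.

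In both cases $wv_iP\preceq u_iQ+N(u_i,P)$. Multiplying by $t_i$ and adding all the summands gives $wP\preceq Q$.

(b) In each line of (2), all words of the summand with index $i$ end in $t_i$, for $0\le i\le m$. So the inclusion $\mathcal L(wP)\subseteq\mathcal L(Q)$ holds summand by summand.

Summand $0$ gives $wt_0\in\mathcal L(N(r,t_0))$. By (N1), $w$ does not begin with $r$.

Now suppose $w\Rightarrow w'$ by rule $i$. Summand $i$ and equation (1) give

$$u_i\,\mathcal L(w'P)\subseteq u_i\,\mathcal L(Q)\cup\mathcal L(N(u_i,P)).$$

By (N1), the last set contains no word beginning with $u_i$. Hence $\mathcal L(w'P)\subseteq\mathcal L(Q)$. The inclusion therefore passes to every word derivable from $w$, and so none of these words begins with $r$. ∎

## 4. Turing machines

We use deterministic Turing machines with one two-way infinite tape. A machine $M$ has a tape alphabet $\Gamma$ with blank $\square$, and an initial state $q_0$. It has exactly two halting states: an accepting state and a rejecting state $r$. Its transition $\delta(q,c)$ is defined exactly when $q$ is not halting.

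Let $\Delta$ be the disjoint union of $\Gamma$, the set of states, and two end markers $\triangleright,\triangleleft$. The normal system of $M$ has the following rules, for all $c,d\in\Gamma$ and all non-halting states $q$:

$$c\to c,\qquad {\triangleright}\to{\triangleright}\square,\qquad {\triangleleft}\to\square{\triangleleft},$$

$$
\begin{aligned}
dqc&\to dc'p &&\text{if }\delta(q,c)=(p,c',\text{right}),\\
dqc&\to pdc' &&\text{if }\delta(q,c)=(p,c',\text{left}).
\end{aligned}
$$

No rule shortens a word. For an input $s$, let $w_s$ be the long word ${\triangleright}\,\square\,q_0\,s\,\square\,{\triangleleft}$.

**Lemma 3.** *Some word derivable from $w_s$ begins with $r$ if and only if $M$ rejects $s$. If $M$ halts on $s$, the derivations from $w_s$ have bounded length.*

*Proof.* For $y,z\in\Gamma^*$ and $c,d\in\Gamma$, let the word ${\triangleright}\,y\,dqc\,z\,{\triangleleft}$ represent the configuration with state $q$, tape $ydcz$ surrounded by blanks, and head on the displayed $c$. Thus $w_s$ represents the initial configuration.

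From such a word, exactly one rule applies at each step until we reach

$$dqc\,z\,{\triangleleft}\,{\triangleright}\,\square\,y .$$

Here there are at most two choices.

- Apply $d\to d$. The result begins with the state $q$, so no rule applies to it.
- If $q$ is not halting, apply the unique rule $dqc\to v$. The following steps are again forced, and lead to ${\triangleright}\,\square\,y\,v\,z\,\square\,{\triangleleft}$. This word represents the next configuration of $M$.

So the derivations from $w_s$ follow the run of $M$, with a one-step dead end for each configuration of the run. That dead end begins with the state of the configuration, and no other derivable word begins with a state. Both claims follow. ∎

Form $P$ and $Q$ for the normal system of $M$ and its rejecting state $r$. Let $E(M,s)$ be the closed equation

$$a\,w_sP+\omega Q=\omega Q .$$

It is computable from $M$ and $s$. Applying Lemmas 3, 2 and 1 in turn, we obtain:

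**(A)** If $M$ accepts $s$, then $w_sP\preceq Q$, so $E(M,s)$ is provable in $\mathsf S$.

**(R)** If $M$ rejects $s$, then $\mathcal L(w_sP)\not\subseteq\mathcal L(Q)$, so $E(M,s)$ is false.

## 5. Proof of the theorem

Let $K\subseteq\mathbb N$ be any r.e. set. We reduce $K$ to $U$.

Let $D$ be the following machine. Its input is a code $\langle M,n\rangle$ of a machine and a number. It computes the equation $E(M,\langle M,n\rangle)$, and then runs enumerations of $K$ and $U$ in alternate steps. It accepts if it first finds $n$ in $K$, and rejects if it first finds the equation in $U$. If it finds neither, it runs forever.

Put $E_n=E(D,\langle D,n\rangle)$, and consider the run of $D$ on $\langle D,n\rangle$.

This run cannot reject. If it did, $E_n$ would belong to $U$ by the definition of $D$, and would be false by (R).

Hence, if either $n\in K$ or $E_n\in U$, the run halts and accepts. Acceptance in turn implies both statements: $n\in K$ by the definition of $D$, and $E_n\in U$ by (A). Therefore

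$$n\in K\iff E_n\in U .$$

The map $n\mapsto E_n$ is computable. Since $K$ was arbitrary and $U$ is r.e., $U$ is $\Sigma^0_1$-complete. ∎

## 6. Two remarks

**Only one word has to vary.** The expressions $P$ and $Q$ depend on the machine but not on its input. They are *linear*, in the sense that every product in them has a word as one of its factors. Taking $K$ to be the halting problem gives a refinement of the theorem. For each $U$ as in the theorem, there are fixed linear expressions $P,Q$ over $\{a,b\}$ such that

$$\{\,w\in\{a,b\}^+ : (awP+\omega Q=\omega Q)\in U\,\}$$

is $\Sigma^0_1$-complete.

**Two letters are necessary.** Suppose $|A|\le1$. Read free variables as extra letters, and let $U$ consist of the equations whose two sides denote languages with the same Parikh image, that is, the same set of letter-count vectors. This theory extends $\mathsf S$. It is sound for languages over $A$, because their concatenation is commutative. It is also decidable: the Parikh image of a context-free language is effectively semilinear [12], and equality of semilinear sets is decidable [13]. So the proof above covers every alphabet for which the theorem holds.
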